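# A short proof of the above-threshold theorem for the 3D Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrossian, Germain and Masmoudi proved that Gevrey perturbations of the three-dimensional Couette flow of size $\epsilon<\nu^{2/3+\delta}$ exist until time $c_0/\epsilon$ and are rapidly attracted to streaks. We give a short, self-contained proof. It rests on one explicit weight for Kelvin modes, one bilinear estimate, and a contraction argument applied twice. The method also gives the endpoint $\epsilon\le c\,\nu^{2/3}$ and every Gevrey exponent $s\in(0,1)$.

## 1. Introduction

On $\Omega=\mathbb T\times\mathbb R\times\mathbb T$, a perturbation $u$ of the Couette flow $(y,0,0)$ solves

$$
\partial_tu+y\partial_xu+u^2e_1+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0. \tag{1.1}
$$

Superscripts denote components. We write $u^\perp=(u^2,u^3)$ and $\nabla_\perp=(\partial_y,\partial_z)$. The $x$-average of $f$ is $f_0$, and $f_{\neq}=f-f_0$. Solutions independent of $x$ are called *streaks*.

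For a frequency $\xi=(k,\eta,l)\in\mathbb Z\times\mathbb R\times\mathbb Z$, put $|\xi|=|k|+|\eta|+|l|$ and $\langle\xi\rangle=1+|\xi|$. Other vectors carry the Euclidean norm. Set $\langle t\rangle=1+t$ and

$$\|f\|_{\mathcal G^\lambda}=\|e^{\lambda|\xi|^s}\hat f\|_{L^2}.$$

As in [1], the correction $\psi(t,y,z)$ to the mixing is defined by

$$
(\partial_t+u_0^\perp\cdot\nabla_\perp-\nu\Delta)(t\psi)=u_0^1-tu_0^2, \tag{1.2}
$$

with $t\psi=0$ at $t=0$.

**Theorem 1.** *Let $0<s<1$, $\lambda_0>\lambda'>0$ and $K_0=\lambda_0^{1/(1-s)}$. There is $c_*>0$ with the following property. Let $0<\nu\le1$ and $0<\epsilon\le c_*\nu^{2/3}$. Let $u_{\rm in}=u_S+u_R$ be divergence free, with*

$$
\|u_S\|_{\mathcal G^{\lambda_0}}+\exp\big(K_0\nu^{-\frac{3s}{2(1-s)}}\big)\|u_R\|_{H^3}\le\epsilon .
$$

*Put $T_F=c_*/\epsilon$. Put $t_*=0$ if $u_R=0$, and $t_*=\nu$ otherwise. Then (1.1) has a unique solution $u\in C([0,T_F];H^3)$ with datum $u_{\rm in}$. It is smooth for $t>0$, and the following hold for $t_*\le t\le T_F$.*

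*(i) The streak follows the linear lift-up dynamics:*

$$
\|u_0^1(t)-e^{\nu t\Delta}(u^1_{{\rm in},0}-tu^2_{{\rm in},0})\|_{\mathcal G^{\lambda'}}\lesssim\epsilon^2\langle t\rangle^2,\qquad
\|u_0^\perp(t)-e^{\nu t\Delta}u^\perp_{{\rm in},0}\|_{\mathcal G^{\lambda'}}\lesssim\epsilon^2\langle t\rangle .
$$

*(ii) $\|u_0^1(t)\|_{\mathcal G^{\lambda'}}\lesssim\epsilon\langle t\rangle$ and $\|u_0^\perp(t)\|_{\mathcal G^{\lambda'}}\lesssim\epsilon$.*

*(iii) The profile $\tilde u(t,x,y,z)=u_{\neq}(t,x+ty+t\psi,y,z)$ satisfies*

$$
\|\tilde u(t)\|_{\mathcal G^{\lambda'}}+\langle t\rangle\|\tilde u^2(t)\|_{\mathcal G^{\lambda'}}\lesssim\epsilon\, e^{-\nu^{1/3}t/4},
$$

*and $\|\psi(t)-u_0^1(t)\|_{\mathcal G^{\lambda'}}\lesssim\epsilon\langle t\rangle^{-1}$ for $t>0$.*

*The constant $c_*$ and the implicit constants depend only on $s,\lambda_0,\lambda'$.*

### Previous results

For data of size $c\nu$, global stability was proved in Gevrey classes by Bedrossian, Germain and Masmoudi [2]. They also treated Sobolev data of size $c\nu^{3/2}$ [3]. Wei and Zhang [4] reached size $c\nu$ in $H^2$. Results at that scale on other domains are in [5, 6].

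Above this scale, the best result known to us is Theorem 1 of [1], and we know of no other proof of it. It assumes $s>1/2$, $\epsilon<\nu^{2/3+\delta}$ and $\nu\le\nu_0$. For $t\le c_0/\epsilon$ it gives (i)–(iii) with these differences:

- The right sides in (i) are $c_0^2$ and $c_0\epsilon$.
- The decay factor in (iii) is $\langle\nu t^3\rangle^{-\alpha}$.
- The bound for $\tilde u^1$ has an extra factor $t^{\delta_1}$.

Theorem 1 contains that result, with $c_{00}=c_*$. Indeed, $\nu^{2/3+\delta}\le c_*\nu^{2/3}$ for small $\nu$, we have $\epsilon\langle t\rangle\le2c_0$ for $1\le t\le c_0/\epsilon$, and $e^{-\nu^{1/3}t/4}\lesssim_\alpha\langle\nu t^3\rangle^{-\alpha}$. The bootstrap in [1] starts at $t=1$. Some initial layer must be excluded when $u_R\neq0$, because $u_R$ need not be Gevrey. Here that layer is $[0,\nu)$.

### What is new

The main contribution is the proof. The argument in [1] uses multipliers constructed recursively from a model of echo cascades, fifteen coupled bootstrap inequalities, paraproducts up to fifth order, and nine elliptic lemmas. It also refers to [2] for many estimates and for the range $\epsilon\lesssim\nu$. We use none of these, and we import no stability theorem.

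Our argument has three parts.

1. On a time interval ending at $T\ge\nu^{-1/3}$, we weight each Fourier mode by a bound for its possible future linear growth. The weight lies between $1$ and $T$. The linear flow is then bounded, and the whole nonlinearity costs a factor $T^2$ (§3).
2. We perturb around an exact streak, using three coordinates that all solve its advection–diffusion equation. The linear errors, including the pressure error, are then small in the same norm. A contraction gives existence until time $T$ for perturbations of size $cT^{-2}$ (§4).
3. We apply this until time $2\nu^{-1/3}\log(1/\epsilon)$, when the $x$-dependent part has size $\epsilon^2$. A second application, around the new streak, reaches time $c_*/\epsilon$ (§6).

Sections 2–6 prove the theorem of [1] in full. Section 7 iterates the same step to reach $\delta=0$, a case left open in [1]. The range $s\le1/2$, the exponential decay, and the absence of the factor $t^{\delta_1}$ are further improvements on [1].

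Several ideas come from earlier work. The explicit linear solutions are Kelvin's [7]. Coordinates adapted to the evolving shear are central to [8, 2, 1]. The velocity normal to the level sets of the streak is the good unknown of [4]. Separate treatment of time scales appears in [9]. The Gevrey commutator estimate is of the type used in [10], and taking time norms before frequency norms follows [11]. The treatment of rough data by viscous smoothing is in the spirit of [12].

## 2. Gevrey tools

All radii lie in $[\lambda',\lambda_0]$. We use the norm

$$\|f\|_\lambda=\|A_\lambda\hat f\|_{L^2},\qquad A_\lambda(\xi)=e^{\lambda\langle\xi\rangle^s},$$

which is equivalent to $\|f\|_{\mathcal G^\lambda}$. Functions of $(y,z)$ are regarded as functions on $\Omega$. Frequency integrals include the sums over $k$ and $l$. Constants may depend on $s,\lambda',\lambda_0$ and on the gaps between the radii involved.

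Write $A=A_\lambda$. By concavity,

$$
A(\xi_1+\xi_2)\le A(\xi_1)A(\xi_2)^s\qquad\text{if }|\xi_2|\le|\xi_1|. \tag{2.1}
$$

The spare factor $A(\xi_2)^{s-1}$ absorbs any power of $\langle\xi_2\rangle$. Since $\langle\xi\rangle^{-2}\in L^2$, Young's inequality gives

$$
\Big\|A(\xi)\int\min\{\langle\zeta\rangle,\langle\xi-\zeta\rangle\}^3\,|f(\zeta)g(\xi-\zeta)|\,d\zeta\Big\|_{L^2_\xi}\lesssim\|Af\|_{L^2}\|Ag\|_{L^2}. \tag{2.2}
$$

In particular, $\|fg\|_\lambda\lesssim\|f\|_\lambda\|g\|_\lambda$. Derivatives cost an arbitrarily small amount of radius:

$$
\langle\xi\rangle^nA_\mu(\xi)\lesssim_n(\lambda-\mu)^{-n/s}A_\lambda(\xi)\qquad(\mu<\lambda). \tag{2.3}
$$

**Lemma 2.** *For $\mu<\lambda$ there is $c>0$ such that the following hold for all $\nu\ge0$.*

*(a) If $\partial_tf+b\cdot\nabla f-\nu\Delta f=F$ and $\int_{t_0}^t\|b\|_\lambda\le c$, then both $\|f(t)\|_\mu$ and $(\nu\int_{t_0}^t\|\nabla f\|_\mu^2)^{1/2}$ are at most $\|f(t_0)\|_\lambda+\int_{t_0}^t\|F\|_\lambda$.*

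*(b) The solution $w(t,y,z)$ of the 2D Navier–Stokes equations satisfies $\|w(t)\|_\mu\le\|w(t_0)\|_\lambda$ as long as $(t-t_0)\|w(t_0)\|_\lambda\le c$.*

*(c) If $\|\phi\|_\lambda\le c$, then $\Psi={\rm id}+\phi$ is a diffeomorphism of $\Omega$ and $\|f\circ\Psi^{\pm1}\|_\mu\le\|f\|_\lambda$.*

*Proof.* We first show that, uniformly in the radius $r$,

$$
|\operatorname{Re}\langle b\cdot\nabla f,f\rangle_r|\le C\|b\|_r\,\|\langle\nabla\rangle^{s/2}f\|_r^2. \tag{2.4}
$$

Let $A=A_r$. Integration by parts bounds the contribution of $b\cdot\nabla Af$ by $\|\nabla\cdot b\|_{L^\infty}\|f\|_r^2$. It remains to estimate the commutator. Write $\xi=\zeta+\xi'$, where $\zeta$ is the frequency of $b$.

If $|\zeta|\ge|\xi'|$, both $A(\xi)$ and $A(\xi')$ are at most $A(\zeta)A(\xi')^s$. If $|\zeta|\le|\xi'|$, both are at most $A(\xi')A(\zeta)^s$, and we also use

$$|\langle\xi\rangle^s-\langle\xi'\rangle^s|\le|\zeta|\langle\xi'\rangle^{s-1},\qquad \langle\xi'\rangle\le\langle\xi\rangle\langle\zeta\rangle.$$

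In both cases,

$$
|A(\xi)-A(\xi')|\,|\xi'|\lesssim\langle\xi\rangle^{s/2}\langle\xi'\rangle^{s/2}A(\zeta)A(\xi')\big(\langle\zeta\rangle^{-2}+\langle\xi'\rangle^{-2}\big).
$$

Young's inequality now gives (2.4).

For (a), take $r(t)=\lambda-C\int_{t_0}^t\|b\|_\lambda\ge\mu$. The decrease of $r$ absorbs (2.4), so

$$\tfrac12\tfrac d{dt}\|f\|_{r(t)}^2+\nu\|\nabla f\|_{r(t)}^2\le\|F\|_\lambda\|f\|_{r(t)}.$$

For (b), take $r(t)=\lambda-2C(t-t_0)\|w(t_0)\|_\lambda$. The pressure drops out, and a continuity argument shows that $\|w\|_{r(t)}$ does not increase. Both computations apply to the frequency-truncated equations, which justifies them and constructs the solutions.

For (c), $\|D\phi\|_{L^\infty}\le1/2$, so ${\rm id}+\theta\phi$ is a diffeomorphism for $0\le\theta\le1$. The function $f_\theta=f\circ({\rm id}+\theta\phi)$ solves

$$\partial_\theta f_\theta=b_\theta\cdot\nabla f_\theta,\qquad b_\theta=(I+\theta D\phi)^{-1}\phi.$$

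A Neumann series gives $\|b_\theta\|_{(\lambda+\mu)/2}\lesssim\|\phi\|_\lambda$. Now apply (a) with $\nu=0$. For the inverse, replace $f$ by $f\circ\Psi^{-1}$ and solve backward from $\theta=1$. ∎

## 3. Two estimates for Kelvin modes

In §§3–4 we assume

$$0<\nu\le1,\qquad 1\le t_0\le t\le T,\qquad \nu T^3\ge1.$$

In variables $(X,Y,Z)\in\Omega$, let $\nabla_L=(\partial_X,\partial_Y-t\partial_X,\partial_Z)$ and $\Delta_L=\nabla_L\cdot\nabla_L$. The symbol of $\nabla_L$ is $iK$, where

$$K=K(t,\xi)=(k,\eta-kt,l).$$

### The weight

Define

$$
h=1+|k|+|l|,\qquad \rho=h+(|\eta|-|k|t)_+,
$$

$$
m_1=\min\{T,\rho/h\},\qquad m=\min\{T,\rho/|k|\},
$$

with $m=T$ when $k=0$. For $V\in\mathbb C^3$ put

$$
N(V)=N_{t,\xi}(V)=m_1|V^1|+m|V^2|+m|V^3|.
$$

When $\eta/k>t$, the ratio $\rho/|k|$ accounts for the time left until the critical time $\eta/k$. When $k=0$, the value $m=T$ accounts for lift-up.

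The functions $\rho,m_1,m$ do not increase with $t$, and

$$
1\le m_1\le m\le T,\qquad |k|m\le hm_1,\qquad |k|m\le3|K|,\qquad\rho\le1+3|K|. \tag{3.1}
$$

Moreover, $\rho\le3|K|$ when $(k,l)\ne(0,0)$.

**Lemma 3.** *Let $\xi=\zeta+\xi'$, and let primes denote quantities evaluated at $\xi'$. Then*

$$
N\le\langle\zeta\rangle^2N'\quad\text{if }k=k',\qquad\qquad N\le2\langle\zeta\rangle^2\Big(1+\frac T{\rho'}\Big)N'\quad\text{in general}.
$$

*Proof.* We always have $h'\le\langle\zeta\rangle h$. If $k=k'$, then $\rho\le\rho'+|\zeta|\le\langle\zeta\rangle\rho'$, which gives the first bound.

In general, put $R=1+T/\rho'$. Then $\rho\le\rho'+2T|\zeta|\le2\langle\zeta\rangle R\rho'$. This gives the bound for $m_1$. It also gives the bound for $m$ when $k\ne0$, since then $|k'|\le\langle\zeta\rangle|k|$. If $k=0$, then $|k'|\le\langle\zeta\rangle$, and so $Rm'\ge T/\langle\zeta\rangle=m/\langle\zeta\rangle$. ∎

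### The norms

Fix a radius and let $A$ be the corresponding multiplier. Put $E=e^{\nu^{1/3}(t-t_0)}$ if $k\ne0$, and $E=1$ if $k=0$. Note that $E(\xi)\le E(\zeta)E(\xi')$ when $\xi=\zeta+\xi'$. For vector fields define

$$
\|F\|_{\mathcal N^p}=\big\|A\,\|E\,N(\hat F)\|_{L^p(t_0,T)}\big\|_{L^2_\xi},\qquad \|W\|_{\mathcal S}=\|A\,W^*\|_{L^2_\xi},
$$

where

$$
W^*(\xi)=\sup_tE\,N(\hat W)+\int_{t_0}^TE\,\big(\nu|K|^2N(\hat W)+|\hat W^2|\big)\,dt .
$$

Here $\hat W^2$ is the second component of $\hat W$. By interpolation in time,

$$
\|W\|_{\mathcal N^\infty}+\nu^{1/2}\|\partial_i^LW\|_{\mathcal N^2}+\nu\|\partial_i^L\partial_j^LW\|_{\mathcal N^1}\lesssim\|W\|_{\mathcal S}. \tag{3.2}
$$

Call a $3\times3$ matrix *block diagonal* if it does not couple the first component with the other two. Let $b(t,Y,Z)$ be scalar or block diagonal. Multiplication by $b$ preserves $k$, so Lemma 3 and the inequalities of Hölder and Young give

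$$
\|bF\|_{\mathcal N^1}\lesssim[b]_p\|F\|_{\mathcal N^q},\qquad
[b]_p:=\int A(\zeta)\langle\zeta\rangle^2\|\hat b(\cdot,\zeta)\|_{L^p(t_0,T)}\,d\zeta, \tag{3.3}
$$

whenever $1/p+1/q=1$.

### The linear estimate

**Lemma 4.** *Given $F$ and a datum with $\nabla_L\cdot W(t_0)=0$, the system*

$$
\partial_tW-\nu\Delta_LW+W^2e_1+\Pi=F,\qquad\nabla_L\cdot W=0,\qquad\Pi=\nabla_Lq \tag{3.4}
$$

*has a unique solution $(W,\Pi)$, and*

$$
\|W\|_{\mathcal S}+\|\Pi\|_{\mathcal N^1}\lesssim\|A\,N(\hat W(t_0))\|_{L^2}+\|F\|_{\mathcal N^1}.
$$

*Proof.* We work at a fixed frequency $\xi\ne0$. Differentiating $K\cdot\hat W=0$ gives

$$\hat\Pi=\frac{K}{|K|^2}\,(K\cdot\hat F-2k\hat W^2).$$

Thus (3.4) is equivalent to the ordinary differential equation

$$
\partial_t\hat W+\nu|K|^2\hat W=\Big(\frac{2kK}{|K|^2}-e_1\Big)\hat W^2+P_K\hat F, \tag{3.5}
$$

where $P_K$ is the orthogonal projection onto the plane normal to $K$. By (3.1), $m|K\cdot\hat F|/|K|\lesssim N(\hat F)$, and hence

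$$
N(P_K\hat F)\lesssim N(\hat F),\qquad N(\hat\Pi)\lesssim N(\hat F)+|\hat W^2|. \tag{3.6}
$$

Let $V$ solve (3.5) with $\nu=0$ and $F=0$. Suppose that $K(\tau)\cdot V(\tau)=0$ and $N_\tau(V(\tau))=1$. We claim that

$$
N_t(V(t))+\int_\tau^t|V^2|\,d\sigma\lesssim1\qquad(\tau\le t\le T). \tag{3.7}
$$

If $(k,l)=(0,0)$, then $V^2=0$ and $V$ is constant, so (3.7) holds. Otherwise let $\kappa=\min_{[\tau,t]}|K|$. Since $\rho$ does not increase, $\rho(t)\le3\kappa$. We use three facts.

First, incompressibility gives $|K||V^2|\le|k||V^1|+h|V^2|+h|V^3|$. Since $|k|m\le hm_1$,

$$|K(\tau)||V^2(\tau)|\le h/m(\tau).$$

Second, $|K(\tau)|\le\kappa+|k|m(\tau)$. Indeed, $|K|$ drops by at most $|k|T$ on $[\tau,t]$. It can drop below $|K(\tau)|$ only if $\eta/k>\tau$, and then it drops by at most $|\eta|-|k|\tau\le\rho(\tau)$. Since $|k|m(t)\le\rho(t)\le3\kappa$, it follows that

$$|K(\tau)|/m(\tau)\le4\kappa/m(t).$$

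Third, $|K(\sigma)|\ge\max\{\kappa,|\eta-k\sigma|\}$ on $[\tau,t]$, so

$$\int_\tau^t\frac{\kappa\,d\sigma}{|K|^2}\lesssim\min\Big\{\frac T\kappa,\frac1{|k|}\Big\}\lesssim\frac{m(t)}{\rho(t)}.$$

The second component of the equation says that $|K|^2V^2$ is constant. The three facts therefore give

$$
\int_\tau^t|V^2|\,d\sigma=|K(\tau)|^2|V^2(\tau)|\int_\tau^t\frac{d\sigma}{|K|^2}\lesssim\frac h{\rho(t)}\le1.
$$

For $\sigma\in[\tau,t]$ we also have

$$N_t\Big(\frac{2kK(\sigma)}{|K(\sigma)|^2}-e_1\Big)\lesssim\frac{|k|m(t)}\kappa+m_1(t)\lesssim\frac{\rho(t)}h.$$

Integrating the equation for $V$ and using $N_t\le N_\tau$ proves (3.7).

Viscosity multiplies $V$ by $e^{-D}$, where $D=\nu\int_\tau^t|K|^2$. If $k\ne0$, then

$$D/2\ge\nu(t-\tau)^3/24\ge\nu^{1/3}(t-\tau)-2.$$

So $E(t)e^{-D}\lesssim E(\tau)e^{-D/2}$ for every $k$. Also $\int_\tau^T\nu|K|^2e^{-D/2}dt\le2$. Duhamel's formula, (3.6) and (3.7) now yield

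$$W^*(\xi)\lesssim N(\hat W(t_0))+\int_{t_0}^TE\,N(\hat F)\,dt.$$

Multiply by $A$ and take the $L^2_\xi$ norm. The bound for $\Pi$ follows from (3.6). ∎

### The bilinear estimate

**Lemma 5.** *If $\nabla_L\cdot U=0$, then for all $i,j,n\in\{1,2,3\}$,*

$$
\|U\cdot\nabla_LW\|_{\mathcal N^1}+\|U^iW^je_n\|_{\mathcal N^1}\lesssim T^2\|U\|_{\mathcal S}\|W\|_{\mathcal S}.
$$

*Proof.* The bound for the second term follows from (2.2), because $|V|\le N(V)\lesssim T|V|$ and the time interval has length at most $T$.

For the first term, write $\xi=\zeta+\xi'$, $\hat U=\hat U(t,\zeta)$ and $\hat W=\hat W(t,\xi')$. By (2.2), it suffices to prove

$$
\int_{t_0}^TE(\xi)\,|\hat U\cdot K'|\,N(\hat W)\,dt\lesssim T^2\min\{\langle\zeta\rangle,\langle\xi'\rangle\}^3\,U^*(\zeta)W^*(\xi'). \tag{3.8}
$$

Here $N$ is evaluated at $\xi$, and primes are as in Lemma 3.

*Case 1: $|\xi'|\le|\zeta|$.* We have

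$$|\hat U\cdot K'|\le|\xi'|\,(|\hat U|+T|\hat U^2|),\qquad N\le TN'.$$

Since $\int_{t_0}^T E(\zeta)(|\hat U|+T|\hat U^2|)\,dt\lesssim TU^*(\zeta)$, this gives (3.8).

*Case 2: $|\zeta|\le|\xi'|$.* We claim that

$$
|\hat U\cdot K'|\,N(\hat W)\lesssim\langle\zeta\rangle^3|\hat U|\,(T+|K'|)\,N'(\hat W). \tag{3.9}
$$

If $k=k'$, this follows from the first bound of Lemma 3. If $k\ne k'$, incompressibility reads $\zeta\cdot\hat U=(k-k')t\,\hat U^2$, so $t|\hat U^2|\le|\zeta||\hat U|$. Also $|\eta'-k't|\le2t\rho'$, because $t\ge1$. Hence

$$|\hat U\cdot K'|\le h'|\hat U|+2t\rho'|\hat U^2|\lesssim\langle\zeta\rangle\rho'|\hat U|.$$

The second bound of Lemma 3 and $\rho'\le1+3|K'|$ now give (3.9).

Finally, $\nu T^3\ge1$ implies

$$|K'|\le T+|K'|^2/T\le T+T^2\nu|K'|^2.$$

Therefore $\int_{t_0}^T E(\xi')(T+|K'|)N'(\hat W)\,dt\lesssim T^2W^*(\xi')$, and (3.8) follows. ∎

## 4. Perturbation of a streak

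For a velocity field $u$ at time $t$, define

$$u^\sharp(t,x,y,z)=u_{\neq}\big(t,\;x+ty+tu_0^1(t,y,z),\;y,\;z\big).$$

**Proposition 6.** *For $\mu<\lambda$ there is $C\ge1$, independent of $\nu,t_0,T$, with the following property. Let $u(t_0)$ be divergence free, and put*

$$\beta=\|u_0^1(t_0)\|_\lambda+T\|u_0^\perp(t_0)\|_\lambda,\qquad a=\|u^\sharp(t_0)\|_\lambda.$$

*If $\beta+aT^2\le1/C$, then (1.1) has a smooth solution on $[t_0,T]$ with this datum, and*

$$
\begin{aligned}
\|u^\sharp(t)\|_\mu&\le Ca\,e^{-\nu^{1/3}(t-t_0)},\\
\|u_0^\perp(t)\|_\mu&\le\|u_0^\perp(t_0)\|_\lambda+Ca,\\
\|u_0^1(t)\|_\mu&\le\|u_0^1(t_0)\|_\lambda+(t-t_0)\|u_0^\perp(t_0)\|_\lambda+Ca.
\end{aligned}
$$

*Proof.* Let $r_i=\lambda-i(\lambda-\mu)/7$. We use the norms of §3 with $A=A_{r_5}$.

**Step 1: the streak.** Let $w=(w^2,w^3)$ solve the 2D Navier–Stokes equations with $w(t_0)=u_0^\perp(t_0)$. Let $\phi=(\phi^2,\phi^3)$ solve

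$$(\partial_t+w\cdot\nabla_\perp-\nu\Delta)\phi=-w,\qquad\phi(t_0)=(u_0^1(t_0),0).$$

Then $\bar u=(\phi^2,w^2,w^3)$ is the streak with datum $u_0(t_0)$. By Lemma 2(a,b),

$$
\begin{gathered}
\|w\|_{r_1}\le\|u_0^\perp(t_0)\|_\lambda\le\beta/T,\qquad\nu\int_{t_0}^T\|\nabla\phi\|_{r_2}^2\,dt\le\beta^2,\\
\|\phi(t)\|_{r_2}\le\|u_0^1(t_0)\|_\lambda+(t-t_0)\|u_0^\perp(t_0)\|_\lambda\le\beta.
\end{gathered} \tag{4.1}
$$

**Step 2: coordinates.** Put

$$Y=y+\phi^2,\qquad Z=z+\phi^3,\qquad X=x-tY,\qquad\mathcal L=\partial_t+Y\partial_x+w\cdot\nabla_\perp-\nu\Delta.$$

By Lemma 2(c), $(X,Y,Z)$ are coordinates on $\Omega$. They satisfy

$$\mathcal LX=\mathcal LY=\mathcal LZ=0.$$

Let $M$ be the Jacobian matrix of $(x,y,z)\mapsto(x,Y,Z)$, and put

$$J=\det M,\qquad G=MM^{\mathsf T},\qquad B=M/J.$$

These matrices are block diagonal and independent of $x$. The chain rule and the change-of-variables formula for the divergence give

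$$
\nabla=M^{\mathsf T}\nabla_L,\qquad\mathcal L=\partial_t-\nu\sum_{i,j}G_{ij}\partial_i^L\partial_j^L,\qquad\nabla\cdot v=J\,\nabla_L\cdot(Bv). \tag{4.2}
$$

On the right, $\partial_t$ is taken at fixed $(X,Y,Z)$. There are no first-order spatial terms in $\mathcal L$, because their coefficients are $\mathcal LX$, $\mathcal LY$ and $\mathcal LZ$.

The field $u=\bar u+v$ solves (1.1) exactly when $\nabla\cdot v=0$ and

$$\mathcal Lv+(v\cdot\nabla Y)e_1+Hv+v\cdot\nabla v+\nabla q=0,$$

where $H$ is the block diagonal matrix defined by $Hv=(0,v^\perp\cdot\nabla_\perp w)$.

Set $W=Bv$ and $\Pi=\nabla_Lq$, regarded as functions of $(t,X,Y,Z)$. Multiply the equation by $B$ and use

$$
\begin{gathered}
B\mathcal Lv=\mathcal LW-(\mathcal LB)v+2\nu\sum_j\partial_jB\,\partial_jv,\qquad (v\cdot\nabla Y)Be_1=W^2e_1,\\
B\nabla q=J^{-1}G\,\Pi,\qquad B(v\cdot\nabla v)=J\,W\cdot\nabla_LW-(v\cdot\nabla B)v.
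\end{gathered}
$$

We obtain precisely the system (3.4), with force

$$
\begin{aligned}
F={}&\nu\sum_{i,j}(G-I)_{ij}\partial_i^L\partial_j^LW+(I-J^{-1}G)\Pi+\nu\sum_ib_i\,\partial_i^LW+b_0W\\
&-J\,W\cdot\nabla_LW+\sum_{i,j}c_{ij}W^iW^j.
\end{aligned} \tag{4.3}
$$

The block diagonal matrices $b_i$ and $b_0$ are

$$
b_i=-2\sum_jM_{ij}(\partial_jB)B^{-1},\qquad
b_0=(\mathcal LB)B^{-1}-2\nu\sum_j\partial_jB\,\partial_j(B^{-1})-BHB^{-1}.
$$

The vectors $c_{ij}$ come from substituting $v=B^{-1}W$ in $(v\cdot\nabla B)v$.

**Step 3: the coefficients are small.** Let $\mathcal P$ be the ring of polynomials in $J^{-1}$ and the spatial derivatives $\partial^\gamma\phi$ with $|\gamma|\ge1$. Let $\mathcal I$ be the ideal generated by these derivatives. Then $J-1$ and $J^{-1}-1$ belong to $\mathcal I$. So do the entries of $G-I$, $I-J^{-1}G$, $b_1,b_2,b_3$ and $c_{ij}$. Differentiation in $y,z,Y$ or $Z$ maps $\mathcal P$ into $\mathcal I$.

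We claim that, for each fixed $b\in\mathcal I$,

$$
[b]_\infty+\nu^{1/2}[b]_2\lesssim\beta,\qquad\text{and}\qquad[b_0]_1\lesssim\beta. \tag{4.4}
$$

Put

$$d(t)=\min\{\|\phi\|_{r_2},\|\nabla\phi\|_{r_2}\},\qquad g(t)=\beta/T+\nu d(t)^2.$$

By (4.1), $d\le\beta$, $\nu\int d^2\le\beta^2$ and $\int g\lesssim\beta$.

We first estimate in the variables $(y,z)$. The algebra property, (2.3) and the Neumann series for $J^{-1}$ give $\|b\|_{r_3}\lesssim d$ for $b\in\mathcal I$. Next,

$$\mathcal L\partial^\gamma\phi=-\partial^\gamma w-[\partial^\gamma,w\cdot\nabla_\perp]\phi$$

has $r_3$-norm $O(\beta/T)$. The chain rule expresses $\mathcal Lb$ through these terms and through products $\nu\nabla\partial^\gamma\phi\cdot\nabla\partial^{\gamma'}\phi$, with coefficients in $\mathcal P$. Hence

$$\|\mathcal Lb\|_{r_3}+\|b_0\|_{r_3}\lesssim g.$$

By (4.2), in the new coordinates $b$ solves the heat equation

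$$(\partial_t-\nu\Delta_{Y,Z})b=f,\qquad f:=\mathcal Lb+\nu\sum_{i,j}(G-I)_{ij}\partial_i^L\partial_j^Lb.$$

Each term of the last sum is a product of two elements of $\mathcal I$, so $\|f\|_{r_3}\lesssim g$ as well.

Lemma 2(c) transfers the bounds for $b$, $b_0$ and $f$ to the variables $(Y,Z)$, with radius $r_4$. Since $\langle\zeta\rangle^2A_{r_5}/A_{r_4}\in L^2$, Cauchy–Schwarz gives

$$[b_0]_1+[f]_1\lesssim\int g\lesssim\beta,\qquad\nu[b]_2^2\lesssim\nu\int d^2\le\beta^2.$$

Finally, the heat equation gives

$$\sup_t|\hat b(t,\zeta)|\le|\hat b(t_0,\zeta)|+\int_{t_0}^T|\hat f(t,\zeta)|\,dt.$$

Thus $[b]_\infty\lesssim\beta$, which proves (4.4).

**Step 4: contraction.** Apply (3.2), (3.3) and (4.4) to the first line of (4.3). Apply (3.3), (4.4) and Lemma 5 to the second line. For $\nabla_L\cdot W=0$ this gives

$$
\|F\|_{\mathcal N^1}\lesssim\beta\big(\|W\|_{\mathcal S}+\|\Pi\|_{\mathcal N^1}\big)+T^2\|W\|_{\mathcal S}^2.
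$$

The corresponding bound holds for differences, since $F$ is a sum of linear and bilinear terms.

The datum $W(t_0)$ is $Bu^\sharp(t_0)$, composed with $(Y,Z)\mapsto(y,z)$. It has zero $X$-average, and $\|W(t_0)\|_{r_4}\lesssim a$. For $k\ne0$ we have $m\le\rho\le\langle\xi\rangle$. Therefore

$$\|A\,N(\hat W(t_0))\|_{L^2}\lesssim a.$$

Consider pairs $(W,\Pi)$ with $\nabla_L\cdot W=0$, normed by $\|W\|_{\mathcal S}+\|\Pi\|_{\mathcal N^1}$. Send each pair to the solution of (3.4) with datum $W(t_0)$ and force (4.3). By Lemma 4, this map sends the ball of radius $R$ into the ball of radius $C_1(a+\beta R+T^2R^2)$. Its Lipschitz constant there is at most $C_1(\beta+2T^2R)$.

Take $R=2C_1a$. If $\beta+aT^2$ is small, the map is a contraction of that ball. Its fixed point satisfies $\|W\|_{\mathcal S}\lesssim a$.

**Step 5: return to $u$.** Reversing Step 2 gives a solution $u=\bar u+v$ of (1.1). It is continuous in time with values in every $H^n$, and is therefore smooth.

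We have $v(t,x+tY,y,z)=B^{-1}W(t,x,Y,Z)$. Multiplication by $B^{-1}$ and composition in $(y,z)$ commute with averaging in the first variable. Since $|V|\le N(V)$, Lemma 2(c) gives

$$\|v_0(t)\|_{r_6}+e^{\nu^{1/3}(t-t_0)}\|v_{\neq}(t,x+tY,y,z)\|_{r_6}\lesssim a.$$

Together with (4.1), this proves the bounds for $u_0=\bar u+v_0$.

Finally, $u^\sharp$ is obtained from $v_{\neq}(t,x+tY,y,z)$ by the shift $x\mapsto x+tv_0^1$. This shift has size $\|tv_0^1\|_{r_6}\lesssim aT$, which is small. One more use of Lemma 2(c) proves the bound for $u^\sharp$ with radius $r_7=\mu$. ∎

## 5. The initial layer

From now on we assume the hypotheses of Theorem 1, with $c_*\le1/e$ small. Implicit constants do not depend on $c_*$. Fix equally spaced radii $\lambda_0>\lambda_1>\dots>\lambda_7=\lambda'$.

Put $\chi=t(\psi-u_0^1)$. By the $x$-average of (1.1), equation (1.2) is equivalent to

$$
(\partial_t+u_0^\perp\cdot\nabla_\perp-\nu\Delta)\chi=t\,\nabla_\perp\cdot(u_{\neq}^\perp u_{\neq}^1)_0,\qquad\chi(0)=0. \tag{5.1}
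$$

**Lemma 7.** *The solution exists on $[0,1]$ and is smooth for $t>0$. It satisfies*

$$\|u(t,x+ty,y,z)\|_{\lambda_1}\lesssim\epsilon,\qquad\|\chi(t)\|_{\lambda_1}\lesssim\epsilon t\qquad(t_*\le t\le1),$$

*and*

$$
\|e^{\nu(t_*-\tau)\Delta}\nabla\cdot(u\otimes u)_0(\tau)\|_{\lambda_1}\lesssim\epsilon^2\qquad(0\le\tau\le t_*). \tag{5.2}
$$

*Proof.* Let $L=K_0\nu^{-3s/(2(1-s))}$ if $u_R\ne0$, and $L=\infty$ otherwise. Define

$$
\omega(t,\xi)=\langle\xi\rangle^3\exp\min\{\lambda_1|\xi|^s,\;L+\nu^{1/2}t|\xi|\},\qquad
\|f\|_\omega=\big\|\sup_{0\le t\le1}\omega|\hat f|\big\|_{L^2_\xi}.
$$

The exponent is concave and increasing in $|\xi|$ and vanishes at $0$, so it is subadditive. Hence $\|\cdot\|_\omega$ is an algebra norm, up to a constant. By hypothesis, $\|\omega(0)\hat u_{\rm in}\|_{L^2}\lesssim\epsilon$.

The choice of $K_0$ gives $\lambda_0r^s\le L+\nu^{3/2}r$ for all $r\ge0$. To see this, split at $r=(\lambda_0\nu^{-3/2})^{1/(1-s)}$. Thus $\omega=\langle\xi\rangle^3e^{\lambda_1|\xi|^s}$ for $t\ge t_*$.

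The field $U=u(t,x+ty,y,z)$ must solve (3.5) with $F=-\nabla_L\cdot(U\otimes U)$. On $[0,1]$ we have $|\xi|/3\le|K|\le2|\xi|$, and the inviscid propagator of (3.5) has Euclidean norm at most $e^3$. Moreover, for $0\le\tau\le t\le1$,

$$
\frac{\omega(t,\xi)}{\omega(\tau,\xi)}\,e^{-\nu\int_\tau^t|K|^2}\lesssim e^{-\nu|\xi|^2(t-\tau)/18},\qquad
\int_0^1|\xi|e^{-\nu|\xi|^2\sigma/18}d\sigma\lesssim\nu^{-1/2}. \tag{5.3}
$$

So the bilinear term in Duhamel's formula has norm $O(\nu^{-1/2})$ for $\|\cdot\|_\omega$. Since $\epsilon\nu^{-1/2}\le c_*$, a contraction gives a solution with $\|U\|_\omega\lesssim\epsilon$. It is smooth for $t>0$, since $\omega(t,\cdot)$ then grows faster than any polynomial.

Write the drift term of (5.1) as $\nabla_\perp\cdot(u_0^\perp\chi)$. The same contraction on $[0,t]$ gives

$$\|\chi\|_\omega\lesssim\nu^{-1/2}(t\epsilon^2+\epsilon\|\chi\|_\omega),$$

and hence $\|\chi\|_\omega\lesssim\epsilon t$ on that interval. Finally, (5.2) follows from $(u\otimes u)_0=(U\otimes U)_0$, the algebra property, and the first bound in (5.3). ∎

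## 6. Proof of Theorem 1

Uniqueness in $C([0,T_F];H^3)$ follows from the usual $L^2$ estimate for the difference of two solutions. We first prove existence together with the bounds

$$
\|u_0^\perp(t)\|_r\lesssim\epsilon,\qquad\|u_0^1(t)\|_r\lesssim\epsilon\langle t\rangle,\qquad\|u^\sharp(t)\|_r\lesssim\epsilon\,e^{-\nu^{1/3}t/2}. \tag{6.1}
$$

By Lemmas 7 and 2(c), these hold on $[t_*,1]$ with $r=\lambda_2$. Put

$$T_1=\min\{2\nu^{-1/3}\log(1/\epsilon),\;T_F\}.$$

Since $T_F\ge\nu^{-2/3}$ and $\epsilon\le1/e$, we have $\nu T_1^3\ge1$.

**First interval.** In this paragraph only, assume also that

$$
\epsilon\log^2(1/\epsilon)\le c_*\nu^{2/3}. \tag{6.2}
$$

This holds whenever $\epsilon<\nu^{2/3+\delta}$ and $\nu$ is small enough, so it covers the whole range of [1]. It is removed in §7. Apply Proposition 6 with $t_0=1$ and $T=T_1$. Then $\beta\lesssim\epsilon T_1\le c_*$ and $aT^2\lesssim\epsilon T_1^2\le4c_*$. We obtain (6.1) on $[1,T_1]$ with $r=\lambda_3$.

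**Second interval.** If $T_1<T_F$, apply Proposition 6 with $t_0=T_1$ and $T=T_F$. Now

$$a\lesssim\epsilon e^{-\nu^{1/3}T_1/2}=\epsilon^2,\qquad\beta\lesssim\epsilon T_F=c_*,\qquad aT^2\lesssim c_*^2.$$

Thus the solution exists until $T_F$, and (6.1) holds on $[t_*,T_F]$ with $r=\lambda_4$. This proves (ii).

**Proof of (i).** Let $f$ be the Leray projection of $\nabla\cdot(u\otimes u)_0$. On fields independent of $x$, this projection acts only on the last two components. Also

$$(u\otimes u)_0=u_0\otimes u_0+(u^\sharp\otimes u^\sharp)_0,$$

and the entry $(u^1u^1)_0$ does not contribute to the divergence. So (6.1) and (5.2) give, for $0\le\tau\le t$ and $t\ge t_*$,

$$\|e^{\nu(t-\tau)\Delta}f^\perp(\tau)\|_{\lambda'}\lesssim\epsilon^2,\qquad\|e^{\nu(t-\tau)\Delta}f^1(\tau)\|_{\lambda'}\lesssim\epsilon^2\langle\tau\rangle.$$

Statement (i) now follows from Duhamel's formulas

$$
\begin{aligned}
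u_0^\perp(t)-e^{\nu t\Delta}u_{{\rm in},0}^\perp&=-\int_0^te^{\nu(t-\tau)\Delta}f^\perp\,d\tau,\\
u_0^1(t)-e^{\nu t\Delta}(u_{{\rm in},0}^1-tu_{{\rm in},0}^2)&=-\int_0^te^{\nu(t-\tau)\Delta}\big(f^1-(t-\tau)f^2\big)\,d\tau.
\end{aligned}
$$

**Proof of (iii).** For $t\ge1$, the right side of (5.1) has $\lambda_5$-norm $O(\epsilon^2te^{-\nu^{1/3}t})$. The time integral of this bound is $O(\epsilon^2\nu^{-2/3})=O(\epsilon)$. Also $\int_1^{T_F}\|u_0^\perp\|_{\lambda_5}\lesssim c_*$. Lemmas 2(a) and 7 therefore give

$$\|\chi(t)\|_{\lambda_6}\lesssim\epsilon\min\{t,1\}\qquad(t_*\le t\le T_F).$$

Since $\psi-u_0^1=\chi/t$, this is the stated bound for $\psi$.

The extra decay of the second component comes from incompressibility, which reads

$$t\,\partial_x(u^\sharp)^2=\nabla\cdot u^\sharp-t\,\nabla_\perp u_0^1\cdot\partial_x(u^\sharp)^\perp.$$

The field $u^\sharp$ has zero $x$-average, and $\epsilon t^2\le(\nu^{1/3}t)^2$. Hence (6.1) gives

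$$t\,\|(u^\sharp)^2\|_{\lambda_6}\lesssim(1+\epsilon t^2)\,\epsilon e^{-\nu^{1/3}t/2}\lesssim\epsilon e^{-\nu^{1/3}t/4}.$$

Finally, $\tilde u(t,x,y,z)=u^\sharp(t,x+\chi,y,z)$. Lemma 2(c) transfers the bounds for $u^\sharp$ to $\tilde u$, with radius $\lambda_7=\lambda'$.

This proves Theorem 1 under (6.2), and with it the theorem of [1]. ∎

## 7. Removing the logarithm

It remains to prove (6.1) on $[1,T_1]$, with $r=\lambda_3$, without assuming (6.2). We apply Proposition 6 on dyadic intervals.

The constant of that proposition is bounded by a polynomial in $1/(\lambda-\mu)$. Indeed, the constants in (2.2), (2.4) and §3 are uniform for radii in $[\lambda',\lambda_0]$. The gap enters only through (2.3), with bounded $n$, and through the thresholds in Lemma 2(a,b), which are proportional to the gap. Each is used a fixed number of times, including within Lemma 2(c).

Put $\mu_n=\lambda_3+2^{-n}(\lambda_2-\lambda_3)$. There is then a fixed $Q\ge2$ such that Proposition 6 holds for the radii $(\mu_n,\mu_{n+1})$ with constant $Q^{n+1}$.

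Let $t_0=1$ and $t_n=\min\{2^n\nu^{-1/3},T_1\}$ for $n\ge1$. Step $n$ is the application of the proposition on $[t_n,t_{n+1}]$, and we stop on reaching $T_1$. For each step that occurs,

$$\nu^{1/3}t_n\ge2^n-1,\qquad2^n\le2\log(1/\epsilon).$$

Suppose that steps $0,\dots,n-1$ have been carried out. For $j\le n$, the quantities $a_j=\|u^\sharp(t_j)\|_{\mu_j}$ satisfy

$$a_j\le Q^{j^2}a_0\,e^{-\nu^{1/3}(t_j-1)}\lesssim\epsilon\,Q^{j^2}e^{-2^j}.$$

Hence $\sum_{j\le n}4^jQ^{j+1}a_j\lesssim\epsilon$, uniformly in $n$. Adding the last two estimates of Proposition 6 over the completed steps gives, again uniformly in $n$,

$$\|u_0^\perp(t)\|_{\mu_n}\lesssim\epsilon,\qquad\|u_0^1(t)\|_{\mu_n}\lesssim\epsilon t\qquad(1\le t\le t_n).$$

Let $\beta_n$ be the value of $\beta$ at step $n$. Then

$$Q^{n+1}(\beta_n+a_nt_{n+1}^2)\lesssim(2Q)^n\epsilon\nu^{-1/3}+\epsilon\nu^{-2/3}\lesssim c_*^{1/2}.$$

For the last inequality, note that $\epsilon\nu^{-1/3}\le(c_*\epsilon)^{1/2}$, while $(2Q)^n$ is at most a fixed power of $2\log(1/\epsilon)$. So step $n$ can be carried out when $c_*$ is small, and the induction reaches $T_1$.

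On $[t_n,t_{n+1}]$ we obtain

$$\|u^\sharp(t)\|_{\lambda_3}\lesssim\epsilon\,Q^{(n+1)^2}e^{-\nu^{1/3}t}\lesssim\epsilon\,e^{-\nu^{1/3}t/2}.$$

Thus (6.1) holds on $[1,T_1]$. The rest of §6 applies unchanged, and Theorem 1 is proved. ∎
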